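# Three energy levels suffice for a nano heat engine to reach the Carnot efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carnot's theorem fixes the best efficiency of a heat engine in terms of two temperatures. Woods, Ng and Wehner found that a nanoscale engine extracting near perfect work can fall short of this value, for a cold bath of qubits that is left in a thermal state. Here we determine the maximum efficiency for every finite cold bath, optimized over all final states. The shortfall survives only if the bath has exactly two distinct energies. With three or more, the Carnot efficiency is attainable at all temperatures and energy gaps. With four or more, it remains attainable when the failure probability is stretched-exponentially small in the inverse work, and we derive the exact limiting trade-off between efficiency and reliability. We also show that no machine of bounded dimension extracts near perfect work. When the machine may become correlated with the other systems, we construct one that approaches the Carnot efficiency and has the least possible dimension to leading order.

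## 1 Introduction

In 1824, Carnot argued that the best performance of a heat engine is set by the temperatures of its two baths [1]. In terms of the inverse temperatures $\beta_c>\beta_h>0$ of the cold and hot bath, the maximum efficiency is

$$\eta_C=1-\beta_h/\beta_c. \tag{1}$$

The single-shot approach to thermodynamics asks what remains of such statements for one run of a very small device [2]. There, transitions must obey a whole family of second laws, one for each Rényi divergence [3].

Woods, Ng and Wehner [4] applied these laws to an engine with a finite cold bath. They required *near perfect work*, for which the entropy passed to the battery is negligible next to the energy. They took a cold bath of qubits with smallest gap $E$, and a *quasi-static* cycle, which leaves this bath in a slightly warmer thermal state. They showed that the efficiency stays below $\eta_C$ whenever

$$\frac{E(\beta_c-\beta_h)}{1+e^{-\beta_cE}}>1 .$$

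The maximum over all final states was thereby left undetermined for two or more such qubits. They also asked what happens for other baths, whether a non-trivial machine is needed, and what an optimal machine looks like.

In this manuscript we solve the optimization for every finite cold bath, and we find how reliable an efficient engine can be. We also prove that a machine is needed, and give one of asymptotically optimal size when correlations are allowed.

Section 2 describes the model. Section 3 presents the results and compares them with earlier work, Section 4 outlines the arguments, and Section 5 concludes. Formal statements and full proofs are in the Supplementary Material.

## 2 Setup

### 2.1 The heat engine model

We use the model of [4]. A hot bath, a cold bath, a machine M and a battery W start in a product state, with both baths thermal. One cycle is a unitary that commutes with the sum of the four Hamiltonians and restores the reduced state $\rho_{\rm M}$ of the machine. The hot bath and the finite-dimensional machine can be chosen freely. As is customary, we include limits over growing hot baths with the other systems fixed.

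The machine is *uncorrelated* if the final state, without the hot bath, has the form $\rho^1_{\rm ColdW}\otimes\rho_{\rm M}$. This is the case governed by the second laws of [3], through which [4] defines the maximum efficiency. We assume it in Sections 3.1 and 3.2, and drop it in Section 3.3.

The cold bath is fixed and finite dimensional. It has $m\ge2$ distinct energies $0=E_1<\dots<E_m$, which we call levels, with arbitrary degeneracies. Let $p_i$ and $q_i$ be the total thermal populations of level $i$ at $\beta_c$ and $\beta_h$. We write

$$x_i=(\beta_c-\beta_h)E_i,\qquad X=x_m,\qquad r_i=p_i/q_i=r_1e^{-x_i}. \tag{2}$$

Normalization gives $e^{-X}<r_m<1<r_1<e^X$.

### 2.2 Work in the nanoregime

The battery starts in an energy eigenstate. With probability $1-\varepsilon$ it ends in an eigenstate higher by $W_{\rm ext}>0$, and otherwise it stays uncharged. Other failure states are treated in Section D. We put $w=\beta_hW_{\rm ext}$.

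Following [4], a sequence of cycles extracts near perfect work if $\varepsilon>0$ stays bounded away from 1 and

$$h_2(\varepsilon)/w\to0, \tag{3}$$

where $h_2$ is the binary entropy. For an uncorrelated machine this forces $w\to0$ and $\varepsilon/w\to0$ (Lemma 3). We then measure reliability by the exponent $k>1$ in

$$\varepsilon=w^k ,$$

which may vary along the sequence.

### 2.3 Definition of efficiency and maximum efficiency

The efficiency $\eta$ is $W_{\rm ext}$ divided by the mean energy drawn from the hot bath. If the cold bath gains mean energy $\Delta C$, energy conservation gives

$$\eta^{-1}=1-\varepsilon+\frac{\beta_h}{\beta_c-\beta_h}\Lambda,\qquad \Lambda:=\frac{(\beta_c-\beta_h)\Delta C}{w}. \tag{4}$$

The Carnot efficiency corresponds to $\Lambda\to1$, and zero efficiency to $\Lambda\to\infty$.

Let $\Lambda^*(w,\varepsilon)$ be the infimum of $\Lambda$ over all cycles with an uncorrelated machine and the given $w$ and $\varepsilon$. An infimum over the empty set is $\infty$. Let $\eta_{\max}$ be the supremum of $\limsup\eta$ over all sequences of cycles with an uncorrelated machine that extract near perfect work. The final state of the cold bath is unrestricted.

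## 3 Main results

### 3.1 Obtainable efficiency

Define $\Omega=p_1X$. For every finite cold bath, we prove (Theorem 2)

$$\eta_{\max}=\begin{cases}\left(1+\dfrac{\beta_h}{\beta_c-\beta_h}\max\{1,\Omega\}\right)^{-1},& m=2,\\[3mm] \eta_C,& m\ge3.\end{cases} \tag{5}$$

For a single qubit, the first line is the result of [4]. The second line covers every bath of two or more qubits with nonzero gaps.

For example, take two qubits with $\beta_hE=10$ and $\beta_c=2\beta_h$. The quasi-static efficiency of [4] is about $1/11$, whereas $\eta_{\max}=1/2$. The improvement comes from leaving the two qubits weakly anticorrelated.

### 3.2 Efficiency versus reliability

The cycles of [4] approach $\eta_C$ only as $k\to1$, so their failure probability is barely smaller than the work. A fourth level allows much more reliable engines.

For $m\ge4$, let $w\to0$ with Eq. (3) and $k^2w\to\lambda\in[0,\infty]$. Then the optimal efficiency tends to (Theorem 1)

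$$\left[1+\frac{\beta_h}{\beta_c-\beta_h}\left(1+\frac{J\lambda}{2}\right)\right]^{-1}. \tag{6}$$

The constant $0<J<\infty$ depends on the bath and the temperatures, and is given in Eq. (B8). For three identical qubits, with excitation probabilities $\nu_c$ and $\nu_h$ at the two temperatures,

$$J=\frac{[\nu_c(1-\nu_c)]^3}{(\nu_h-\nu_c)^6}.$$

Thus for $m\ge4$, near perfect work at the Carnot efficiency is possible if and only if

$$\ln(1/\varepsilon)=o\!\left(w^{-1/2}\ln(1/w)\right). \tag{7}$$

In particular, $\varepsilon=e^{-1/\sqrt w}$ is allowed. The table lists the limiting optimal efficiency in all regimes.

| Regime | $m=2$ | $m=3$ | $m\ge4$ |
|---|---|---|---|
| $k\to1$ | Eq. (5) | $\eta_C$ | $\eta_C$ |
| $k\to\bar k\in(1,\infty)$ | from Eq. (B9) | from Eq. (B7) | $\eta_C$ |
| $k\to\infty$, $k^2w\to0$ | 0 | 0 | $\eta_C$ |
| $k^2w\to\lambda\in(0,\infty)$ | 0 | 0 | Eq. (6) |
| $k^2w\to\infty$ | 0 | 0 | 0 |

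### 3.3 The size of the machine

Now allow arbitrary final correlations, and let $N$ be the dimension of the machine. Whatever its Hamiltonian and state, and whatever the efficiency, every cycle obeys (Theorem 3)

$$\varepsilon\ge(1-e^{-w})(1-e^{-X})\,e^{-NX}. \tag{8}$$

Near perfect work therefore requires $N\to\infty$.

The exponent $X$ is optimal, even at efficiencies arbitrarily close to $\eta_C$. For every cold bath, every $\xi>0$ and all small enough $w$, we construct a correlated machine with failure probability at most $\varepsilon\le w$ and

$$\Lambda\le1+\xi,\qquad N\le N_0+\frac{1+\xi}{X}\ln\frac w\varepsilon , \tag{9}$$

where $N_0$ does not depend on $w$ or $\varepsilon$.

### 3.4 Comparison to earlier results

The closest work is [4]. Its model, its expansion of the second laws, and its observation that the decay of $\varepsilon$ removes the constraints of low order are our starting point.

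Equation (5) is consistent with the quasi-static formula of [4], which concerns thermal final states. However, that formula has been read as a limit on all engines with the given bath (see Table I of [5]). This reading fails for $m\ge3$. A thermal final state does maximize the work allowed by the standard free energy at fixed $\Delta C$, but departing from it costs work only at second order.

Müller [6] showed that the standard free energy alone governs transitions with a correlated machine. This already implies that some correlated machine approaches $\eta_C$. Efficient implementations were left open there, and our contribution is the pair of matching bounds (8) and (9). Theorem 3 of [4] states that correlations with the machine cannot restore $\eta_C$, and [4] attributes the difference from [6] to a diverging machine dimension. Equation (8) shows that this divergence occurs for all near perfect work. Once it is permitted, correlations do restore $\eta_C$.

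Lower bounds on catalyst size in other settings appear in [7–9]. Our construction borrows from ladder-shaped thermal machines [10–12], and from the nearly scale-invariant spectra of embezzling states [13]. That creating correlations can make a transition easier was observed in [14].

Finite-size efficiencies [15, 16] and error exponents of work extraction [17] have been derived for a growing number of particles. The single-shot engines of [18, 19] do not restrict the cold bath to a fixed finite system. Those results do not determine the quantities studied here.

## 4 Proof Overview

Let the populations of the cold bath change by a small vector $v$. To first order, the second law of order $\alpha$ allows work $G_\alpha(v)$, a linear function of $v$. At $\alpha=1$ it equals $x\cdot v=(\beta_c-\beta_h)\Delta C$ for every $v$. So we reach $\eta_C$ if we can make $\alpha=1$ the tightest constraint. When $\varepsilon=w^k$, only the orders $\alpha\gtrsim1/k$ matter.

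**Three levels.** There is a direction of $v$ that conserves the mean energy and narrows the energy distribution. It carries no heat and relaxes every constraint with $\alpha>1$, which suffices when $k\to1$. It tightens the constraints with $\alpha<1$.

**Four levels.** There is a direction that conserves the first two moments of the energy and relaxes every constraint with $\alpha\ne0,1$. Meeting the constraint at $\alpha\approx1/k$ takes a step of length about $kw$ along it. This dissipates free energy of order $k^2w^2$, which is a fraction $k^2w$ of the work.

**The machine.** On a logarithmic scale of population divided by Gibbs weight, each machine level lets the cold bath act over a window of width $X$. Reaching failure probability $\varepsilon$ requires covering a range $\ln(w/\varepsilon)$ without gaps. Our machine covers it with a long, weakly populated tail. A fixed number of closely spaced levels carries most of the population and keeps the dissipation small.

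## 5 Discussions and Conclusion

For near perfect work, the dependence of the maximum efficiency on more than temperature is confined to baths with two distinct energies. For larger baths, the spectrum instead decides how reliable an efficient engine can be, and how large its machine must be.

Several questions remain. Our uncorrelated machines come from a general existence theorem, and we do not know whether they can be as small as Eq. (9). For three levels at fixed $\bar k>1$, the optimum is given by a linear program in two variables rather than a closed formula. Finally, we have not limited the size of the hot bath or the duration of a cycle, and the work per cycle vanishes as $\eta_C$ is approached.

---

# Supplementary Material

Section A collects the known facts that we use. Section B proves the results on efficiency, Section C those on the machine, and Section D treats more general batteries.

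## A The conditions for thermodynamical state transitions

Tracing out the hot bath gives a channel that fixes the Gibbs state at $\beta_h$ and commutes with free time evolution. The cold bath and battery start in stationary states. We may therefore replace $\rho_{\rm M}$ by its time average without changing their final energy statistics. The machine is still restored, and an uncorrelated machine stays independent of those energies.

Now measure the cold level, the battery level, and the machine in a common eigenbasis of its state and Hamiltonian. The cycle becomes a stochastic map that fixes the Gibbs distribution $\gamma$ and has the same $w$, $\varepsilon$, $\Delta C$ and $N$. Conversely, every such transition between diagonal states is realized by an energy-conserving unitary in the limit of a large hot bath [2, 20]. Populations are spread uniformly within degenerate levels. It thus suffices to work with probability vectors.

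We use three facts.

**(F1) Thermomajorization [2, 21].** A stochastic map that fixes $\gamma$ and sends $P$ to $P'$ exists if and only if

$$\sum_a\min(P'_a,\mu\gamma_a)\ge\sum_a\min(P_a,\mu\gamma_a)\quad\text{for all }\mu>0 .$$

The normalization of $\gamma$ and the common normalization of $P,P'$ are irrelevant.

**(F2) Rényi divergences.** The quantities $D_\alpha(P\|\gamma)=\frac1{\alpha-1}\ln\sum_aP_a^\alpha\gamma_a^{1-\alpha}$ are additive, nondecreasing in $\alpha$, and nonincreasing when a stochastic map acts on both arguments. The orders $0,1,\infty$ are defined as limits. With an uncorrelated machine, no $D_\alpha$ of the cold bath and battery can increase [3].

**(F3) Large samples ([22], Theorem 1).** Let $P,P',\gamma$ have full support. Suppose that for all $\alpha\in[\frac12,\infty]$,

$$D_\alpha(P\|\gamma)>D_\alpha(P'\|\gamma)\quad\text{and}\quad D_\alpha(\gamma\|P)>D_\alpha(\gamma\|P').$$

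Then for some $n$ there is a stochastic map that fixes $\gamma^{\otimes n}$ and sends $P^{\otimes n}$ to $P'^{\otimes n}$.

## B Efficiency of a nanoscopic heat engine with an uncorrelated machine

### B.1 Expanding the generalized free energies

Throughout, $u$ and $v$ denote vectors in $\mathbb R^m$ whose entries sum to zero. Define

$$\Delta_\alpha(v)=D_\alpha(p\|q)-D_\alpha(p+v\|q),\qquad \|v\|^2=\sum_i\frac{v_i^2}{p_i},\qquad b(v)=\sum_i\frac{q_iv_i}{p_i}.$$

Direct calculation gives

$$\Delta_1(v)=x\cdot v-D_1(p+v\|p). \tag{B1}$$

With $s=\alpha-1$, the part of $\Delta_\alpha$ that is linear in $v$ is

$$G_\alpha(v)=-\frac{\alpha}{s}\,\frac{\sum_iv_ie^{-sx_i}}{\sum_ip_ie^{-sx_i}}. \tag{B2}$$

It extends continuously to the compact interval $\alpha\in[0,\infty]$, with

$$G_0(v)=0,\qquad \lim_{\alpha\to0}\frac{G_\alpha(v)}{\alpha}=b(v),\qquad G_1(v)=x\cdot v,\qquad G_\infty(v)=-\frac{v_1}{p_1}.$$

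We need error terms that are uniform in $\alpha$.

**Lemma 1.** *As $v\to0$, uniformly in $\alpha\in[0,\infty]$,*

$$\Delta_\alpha(v)=G_\alpha(v)+O\big(\min\{\alpha,1\}\,\|v\|^2\big). \tag{B3}$$

*Uniformly in $\alpha\in[0,2]$,*

$$\Delta_\alpha(v)=G_\alpha(v)-\tfrac12H_\alpha(v)+O(\|v\|^3), \tag{B4}$$

*where $H_\alpha$ is a quadratic form, continuous in $\alpha$, with $H_1(v)=\|v\|^2$.*

*Proof.* Write $Q_\alpha(\sigma)=\sum_i\sigma_i^\alpha q_i^{1-\alpha}$. For small $v$, the function $\ln Q_\alpha(p+v)$ is analytic in $(\alpha,v)$ and vanishes at $\alpha=0$ and $\alpha=1$. Hence $\Delta_\alpha(v)/\alpha$ is analytic. Taylor's theorem gives both expansions on $[0,2]$, and Eq. (B1) gives $H_1$.

For $\alpha\ge2$, put $t_i=\frac{(p_i+v_i)q_1}{(p_1+v_1)q_i}$. Then

$$D_\alpha(p+v\|q)=\frac{\alpha}{\alpha-1}\ln\frac{p_1+v_1}{q_1}+\frac1{\alpha-1}\ln\Big(q_1+\sum_{i\ge2}q_it_i^\alpha\Big).$$

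For small $v$ and $i\ge2$ we have $t_i\le t$ for some fixed $t<1$. Since $\alpha^2t^{\alpha-2}$ is bounded, the second derivatives in $v$ are bounded uniformly in $\alpha\ge2$. This proves Eq. (B3), including the limit $\alpha=\infty$. ∎

The useful directions are the coefficients of divided differences. For $1\le n<m$, let

$$u^{(n)}_i=\frac{(-1)^{n+1}}{\prod_{j\le n+1,\,j\ne i}(x_i-x_j)}\quad(i\le n+1),\qquad u^{(n)}_i=0\quad(i>n+1).$$

**Lemma 2.** *Whenever the vectors are defined:*

1. *$x\cdot u^{(1)}=1$, and $G_\alpha(u^{(1)})>0$ on $(0,\infty]$.*
2. *$x\cdot u^{(2)}=0$, and $G_\alpha(u^{(2)})>0$ on $(1,\infty]$.*
3. *$x\cdot u^{(3)}=0$, $b(u^{(3)})>0$, and $G_\alpha(u^{(3)})>0$ on $(0,\infty]\setminus\{1\}$.*
4. *Suppose $x\cdot u=0$ and $G_\alpha(u)\ge0$ in a neighbourhood of $\alpha=1$. Then $u=0$ if $m\le3$, and $u$ is a multiple of $u^{(3)}$ if $m=4$.*

*Proof.* By the mean value theorem for divided differences, for each $s$ there is $z\in[0,X]$ with

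$$\sum_iu^{(n)}_ie^{-sx_i}=-s^ne^{-sz}/n!\,.$$

So the entries of $u^{(n)}$ sum to zero, and

$$G_\alpha(u^{(n)})=\frac{\alpha\,s^{n-1}e^{-sz}}{n!\sum_ip_ie^{-sx_i}}.$$

Also $u_1^{(n)}=-1/(x_2\cdots x_{n+1})<0$, so $G_\infty(u^{(n)})>0$. Items 1–3 follow.

For item 4, $x\cdot u=0$ gives $G_\alpha(u)=-\frac s2\sum_iu_ix_i^2+O(s^2)$. This is nonnegative on both sides of $s=0$, so $\sum_iu_ix_i^2=0$. Thus $\sum_iu_ix_i^j=0$ for $j=0,1,2$. This Vandermonde system has rank $\min\{m,3\}$, and $u^{(3)}$ solves it when $m=4$. ∎

### B.2 Conditions for extracting near perfect work

We begin with necessary conditions, which allow correlations between the cold bath and battery.

**Lemma 3.** *Consider a sequence of cycles with an uncorrelated machine that extracts near perfect work. Let $p+v$ be the final distribution of the cold level, conditioned on the battery being charged. Then $w\to0$, $\varepsilon=o(w)$, $\Lambda=x\cdot v/w+o(1)$, and*

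$$\Delta_\alpha(v)\ge w-o(w) \tag{B5}$$

*for each fixed $\alpha\ge1$. Equation (B5) also holds for any sequence of orders $\alpha\in(0,1)$, bounded away from 1, with $\varepsilon^\alpha=o(w)$. In particular,*

$$\Lambda\ge1+D_1(p+v\|p)/w-o(1). \tag{B6}$$

*Proof.* Let $\sigma'$ be the distribution of the cold level conditioned on failure. By (F2),

$$\frac1{\alpha-1}\ln\Big[(1-\varepsilon)^\alpha e^{(\alpha-1)w}Q_\alpha(p+v)+\varepsilon^\alpha Q_\alpha(\sigma')\Big]\le D_\alpha(p\|q).$$

For $\alpha>1$, drop the second term in the bracket. For $\alpha<1$, use $Q_\alpha(\sigma')\le1$ and $Q_\alpha(p)\ge r_m^\alpha\ge e^{-X}$. For $\alpha\to1$, use $D_1(\sigma'\|q)\ge0$ and $D_1(p\|q)\le X$. We obtain

$$\begin{aligned}\Delta_\alpha(v)-w&\ge\tfrac{\alpha}{\alpha-1}\ln(1-\varepsilon)&&(\alpha>1),\\ e^{(1-\alpha)(\Delta_\alpha(v)-w)}&\ge1-e^X\varepsilon^\alpha&&(\alpha<1),\\ (1-\varepsilon)(\Delta_1(v)-w)&\ge-h_2(\varepsilon)-\varepsilon X.\end{aligned}$$

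Since $\Delta_1\le X$, the last line shows that $w$ is bounded. Equation (3) then gives $\varepsilon\to0$ and $\varepsilon=o(w)$.

The second line now gives $\limsup w\le D_\alpha(p\|q)$ for every $\alpha\in(0,1)$. Letting $\alpha\to0$ shows that $w\to0$. The three lines together yield Eq. (B5).

Finally, the unconditioned final distribution differs from $p+v$ by $O(\varepsilon)$, so $\Lambda w=x\cdot v+O(\varepsilon)$. Equations (B1) and (B5) then give Eq. (B6). ∎

The next lemma turns inequalities for $\Delta_\alpha$ into a cycle.

**Lemma 4.** *Let $0<w<1$ and $\varepsilon=w^k$ with $k>1$, and let $p+v$ have positive entries. Suppose that*

$$\Delta_\alpha(v)\ge\begin{cases}w,&1/k\le\alpha\le\infty,\\-\ln(1-w+\varepsilon^\alpha),&0<\alpha<1/k.\end{cases}$$

*Then there is a cycle with an uncorrelated machine, work $w$, failure probability $\varepsilon$, and $\Lambda=x\cdot v/w$.*

The second condition holds in particular if $\Delta_\alpha(v)\ge0$.

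*Proof.* Let $P=p\otimes(1,0)$ and $P'=(p+v)\otimes(\varepsilon,1-\varepsilon)$. Then $D_\alpha(P\|\gamma)-D_\alpha(P'\|\gamma)=\Delta_\alpha(v)-B_\alpha$, where

$$B_\alpha=\frac1{\alpha-1}\ln\big[(1-\varepsilon)^\alpha e^{(\alpha-1)w}+\varepsilon^\alpha\big].$$

Up to a constant, $B_\alpha$ is the Rényi divergence of the final battery state. Hence

$$B_\alpha\le B_\infty=\max\{w+\ln(1-\varepsilon),\ln\varepsilon\}<w .$$

For $\alpha<1/k$, the first term in the bracket is a weighted geometric mean of $1-\varepsilon$ and $e^{-w}$. Both exceed $1-w$, and $\varepsilon^\alpha>w$. Therefore $B_\alpha<-\ln(1-w+\varepsilon^\alpha)$.

It follows that $D_\alpha(P\|\gamma)>D_\alpha(P'\|\gamma)$ for all $\alpha\in(0,\infty]$. The strict inequalities with exchanged arguments also hold. For $\alpha<1$ this follows from $D_\alpha(\gamma\|P)=\frac\alpha{1-\alpha}D_{1-\alpha}(P\|\gamma)$. For $\alpha\ge1$ we have $D_\alpha(\gamma\|P)=\infty$, while $P'$ has full support.

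To apply (F3) we need a full-support input, so let $P_t=(1-t)P+t\gamma$. Consider the set of $\alpha\in[\frac12,\infty]$ at which $P_t$ satisfies both strict inequalities. These sets are open, grow as $t\downarrow0$ by (F2), and cover $[\frac12,\infty]$. By compactness, one $t>0$ works for all $\alpha$. The map $P\mapsto P_t$ fixes $\gamma$, so (F3) gives a Gibbs-preserving map $P^{\otimes n}\mapsto P'^{\otimes n}$ for some $n$.

We finish with the construction of [23]. The machine consists of $n-1$ copies of the cold bath and battery, and a counter with trivial Hamiltonian. Its state is

$$\frac1n\sum_{j=0}^{n-1}P^{\otimes j}\otimes P'^{\otimes(n-1-j)}\otimes|j\rangle\langle j| .$$

If $j=n-1$, apply the $n$-copy map to these copies together with the input. For every $j$, then advance the counter modulo $n$ and permute the copies so that one copy of $P'$ is output. The machine is restored and is uncorrelated with the output. ∎

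### B.3 Main results: evaluating the efficiency

For $\bar k\in[1,\infty]$, define the linear program

$$\Lambda_{\bar k}=\inf\{x\cdot u:\ G_\alpha(u)\ge1\ \text{ for all }\alpha\in[1/\bar k,\infty]\}. \tag{B7}$$

It is nondecreasing in $\bar k$, and it is at least 1 because $G_1(u)=x\cdot u$. It is finite for $\bar k<\infty$ by Lemma 2(1). Since $G_0=0$, we have $\Lambda_\infty=\infty$.

For $m\ge4$, define

$$\begin{aligned}\mathcal K&=\{u:\ x\cdot u=0,\ G_\alpha(u)\ge0\ \text{ for all }\alpha>0\},\\ J&=\min\{\|u\|^2:\ u\in\mathcal K,\ b(u)\ge1\}.\end{aligned} \tag{B8}$$

The set $\mathcal K$ is a closed convex cone that contains $u^{(3)}$. So the minimum exists and $0<J<\infty$.

For $m=4$, Lemma 2(4) gives $J=\|u^{(3)}\|^2/b(u^{(3)})^2$. For three identical qubits, $u^{(3)}$ is proportional to $u=(-1,3,-3,1)$. The binomial theorem gives $\|u\|^2=[\nu_c(1-\nu_c)]^{-3}$ and $b(u)=(\nu_h-\nu_c)^3\|u\|^2$. This is the value quoted in Section 3.2.

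**Lemma 5.** *If $m\ge3$, then $\Lambda_1=1$. If $m=2$, then $\Lambda_1=\max\{1,\Omega\}$, and for $1<\bar k<\infty$,*

$$\Lambda_{\bar k}=\max\left\{\Omega,\ (\bar k-1)\left[\frac{X}{1-e^{-(1-1/\bar k)X}}-\Omega\right]\right\}. \tag{B9}$$

*Proof.* Let $m\ge3$ and $\zeta>0$. By continuity, $(1+\zeta)G_\alpha(u^{(1)})\ge1$ on some interval $[1,\alpha_1]$ with $\alpha_1>1$. On $[\alpha_1,\infty]$, the function $G_\alpha(u^{(2)})$ has a positive minimum. By Lemma 2, the vector $u=(1+\zeta)u^{(1)}+Au^{(2)}$ is therefore feasible for large $A$. It has $x\cdot u=1+\zeta$.

For $m=2$, every $u$ is a multiple of $u^{(1)}=(-1,1)/X$. Hence $\Lambda_{\bar k}$ is the supremum over $s\ge1/\bar k-1$ of

$$\frac1{G_{1+s}(u^{(1)})}=\frac1{1+s}\left[s\,\Omega+\frac{sX}{e^{sX}-1}\right].$$

The bracket is convex in $s$, because $z/(e^z-1)$ is convex on $\mathbb R$. So the sublevel sets of the ratio are intervals, and the supremum is reached at an end of the range. The limit $s\to\infty$ gives $\Omega$. The left end gives 1 if $\bar k=1$, and the second entry of Eq. (B9) otherwise. ∎

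**Theorem 1 (Efficiency versus reliability).** *Let $w\to0$ and $\varepsilon=w^k\to0$, with $h_2(\varepsilon)/w\to0$.*

1. *If $m\le3$ and $k\to\bar k\in[1,\infty]$, then $\Lambda^*(w,\varepsilon)\to\Lambda_{\bar k}$.*
2. *If $m\ge4$ and $k^2w\to\lambda\in[0,\infty]$, then $\Lambda^*(w,\varepsilon)\to1+J\lambda/2$.*

*Proof.* For the lower bounds, it suffices to consider a subsequence of cycles along which $\Lambda$ has a finite limit. By Lemma 3 and Pinsker's inequality,

$$x\cdot v=O(w),\qquad \|v\|=O(\sqrt w). \tag{B10}$$

We pass to further subsequences when needed. Equation (B5) applies to every fixed $\alpha>1/\lim k$, because for such $\alpha<1$ we have $\varepsilon^\alpha=w^{k\alpha}=o(w)$.

*Lower bound in part 1.* If $m=3$ and $\bar k=1$, use Eq. (B6) and Lemma 5. In the other cases we claim that $v=O(w)$.

For $m=2$ this follows from Eq. (B10), since $x\cdot v$ determines $v$. For $m=3$ and $\bar k>1$, suppose instead that $\|v\|/w\to\infty$, and let $v/\|v\|\to u$. Then $x\cdot u=0$. Equations (B3) and (B5) give $G_\alpha(u)\ge0$ for all $\alpha>1/\bar k$. Lemma 2(4) forces $u=0$, which contradicts $\|u\|=1$.

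We may thus assume $v/w\to u$. Equations (B3) and (B5) give $G_\alpha(u)\ge1$ for $\alpha>1/\bar k$, and by continuity also at $\alpha=1/\bar k$. So $u$ is feasible in Eq. (B7), and $\lim\Lambda=x\cdot u\ge\Lambda_{\bar k}$. For $\bar k=\infty$ no vector is feasible, so no subsequence has a finite limit.

*Upper bound in part 1.* Let $\bar k<\infty$. Take a feasible $u$ and $\zeta>0$, and set $v=(1+\zeta)wu$. By continuity there is $\alpha_1\in(0,1/\bar k)$ such that $(1+\zeta)G_\alpha(u)\ge1+\zeta/2$ on $[\alpha_1,\infty]$. By Eq. (B3), $\Delta_\alpha(v)\ge w$ on this interval for small $w$.

For $\alpha\le\alpha_1$ we have $\Delta_\alpha(v)=O(w)$ uniformly. Since $\varepsilon^{\alpha_1}/w\to\infty$,

$$\frac{\ln(1-w+\varepsilon^\alpha)}{w}\ge\frac{\ln(1-w+\varepsilon^{\alpha_1})}{w}\to\infty .$$

So Lemma 4 applies for small $w$, and gives $\Lambda=(1+\zeta)\,x\cdot u$. Now let $\zeta\to0$ and optimize over $u$.

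*Lower bound in part 2.* For $\lambda=0$, use Eq. (B6). If $\lambda>0$, then $k\to\infty$. By Eq. (B10) we may assume $v/\sqrt w\to u$, with $x\cdot u=0$. Equations (B3) and (B5) give $G_\alpha(u)\ge0$ for every $\alpha>0$, so $u\in\mathcal K$.

Next take $\alpha=(1+\zeta)/k$ with $\zeta>0$ fixed. Then $\alpha\to0$ and $\varepsilon^\alpha=w^{1+\zeta}=o(w)$. Equations (B3) and (B5) give

$$\frac{1+\zeta}{k}\sqrt w\,\big(b(u)+o(1)\big)=\Delta_\alpha(v)\ge w-o(w).$$

This is impossible if $\lambda=\infty$. Otherwise, letting $\zeta\to0$ gives $b(u)\ge\sqrt\lambda$, and hence $\|u\|^2\ge J\lambda$. Since $D_1(p+v\|p)/w\to\|u\|^2/2$, Eq. (B6) gives $\lim\Lambda\ge1+J\lambda/2$.

*Upper bound in part 2.* Let $\lambda<\infty$, and let $u^*$ attain $J$. For $\zeta>0$, set

$$u=\sqrt\lambda\,u^*+\zeta u^{(3)},\qquad A=1+\tfrac12\|u\|^2+\zeta,\qquad v=\sqrt w\,u+wA\,u^{(1)}.$$

By Lemma 2, $b(u)>\sqrt\lambda$ and $x\cdot v=wA$. Moreover $G_1(u)=0$, and $G_\alpha(u)>0$ on $(0,\infty]\setminus\{1\}$. We check the conditions of Lemma 4 on three ranges, for small $w$.

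- **Near $\alpha=1$.** Equation (B4) and $G_\alpha(u)\ge0$ give
$$\Delta_\alpha(v)\ge w\big[A\,G_\alpha(u^{(1)})-\tfrac12H_\alpha(u)\big]-O(w^{3/2}).$$
The bracket equals $1+\zeta$ at $\alpha=1$. Hence $\Delta_\alpha(v)\ge w$ on a fixed open neighbourhood of 1.

- **Near $\alpha=0$.** Fix $b'$ with $\sqrt\lambda<b'<b(u)$. By Eq. (B3), $\Delta_\alpha(v)\ge\alpha b'\sqrt w$ on a fixed interval $[0,\alpha_0)$. This is nonnegative. It is at least $w$ when $\alpha\ge1/k$, because $k\sqrt w\to\sqrt\lambda<b'$.

- **Elsewhere.** The remaining orders form a compact set on which $G_\alpha(u)\ge c>0$. There $\Delta_\alpha(v)\ge c\sqrt w-O(w)\ge w$.

Thus $\limsup\Lambda^*\le A$, and $A\to1+J\lambda/2$ as $\zeta\to0$. ∎

Together with Eq. (4), this proves Eqs. (6) and (7) and the table.

**Theorem 2 (Maximum efficiency for any finite cold bath).** *The maximum efficiency $\eta_{\max}$ is given by Eq. (5).*

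*Proof.* The choice $\varepsilon=w/(\ln w)^2$ satisfies Eq. (3) and has $k\to1$. By Theorem 1 and Lemma 5, it achieves the value in Eq. (5).

Conversely, Eq. (B6) gives $\eta_{\max}\le\eta_C$. For $m=2$, take any sequence that extracts near perfect work. By Lemma 3, each subsequence has a further subsequence with $w\to0$ and $k\to\bar k\in[1,\infty]$. Along it, $\liminf\Lambda\ge\Lambda_{\bar k}\ge\Lambda_1=\max\{1,\Omega\}$. ∎

## C The size of the machine

In this section arbitrary final correlations are allowed. Machine level $j$ has population $c_j$, Gibbs weight $g_j$, and ratio $R_j=c_j/g_j$. Any positive weights $g_j$ can be realized by a choice of Hamiltonian.

### C.1 A lower bound

**Lemma 6.** *Every cycle with an $N$-dimensional machine satisfies Eq. (8).*

*Proof.* Levels with $c_j=0$ are empty before and after the cycle, so we discard them. Order the rest so that $R_1\le R_2\le\cdots$. Call $\mu$ *free* if it lies in none of the open intervals $(r_mR_l,\,r_1R_l)$.

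Fix $j$, and let $i\le j$ be the largest index for which $\mu=r_mR_i$ is free. It exists because $r_mR_1$ is free. For $i<l\le j$, the point $r_mR_l$ lies in the interval of a lower level, which implies $R_l<e^XR_{l-1}$. Hence

$$\mu\ge r_me^{-(j-1)X}R_j\ge e^{-jX}R_j .$$

Let $S=\{l:\mu\le r_mR_l\}$, which contains $j$. Since $\mu$ is free, $\mu\ge r_1R_l$ for all $l\notin S$.

Give the uncharged and charged battery levels the Gibbs weights $1$ and $e^{-w}$. The sum in (F1) for the initial state is then

$$\mu\sum_{l\in S}g_l+\sum_{l\notin S}c_l .$$

In the final state, the failure outcomes contribute at most $\varepsilon$. The charged outcomes with machine level $l$ contribute at most $\min(c_l,\mu e^{-w}g_l)$, because the machine marginal is restored. So the final sum is at most

$$\varepsilon+\mu e^{-w}\sum_{l\in S}g_l+\sum_{l\notin S}c_l .$$

By (F1),

$$\varepsilon\ge(1-e^{-w})\mu g_j\ge(1-e^{-w})e^{-jX}c_j .$$

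Multiply by $e^{jX}$ and sum over $j$. Equation (8) follows from $\sum_jc_j=1$ and $\sum_{j\le N}e^{jX}\le e^{NX}/(1-e^{-X})$. ∎

### C.2 A machine that meets the bound

**Lemma 7.** *For every $\xi>0$ there are $w_0>0$ and $N_0$ with the following property. For all $0<\varepsilon\le w\le w_0$, some cycle has work $w$, has a positive failure probability of at most $\varepsilon$, and satisfies Eq. (9).*

*Proof.* **Parameters.** Choose $y\in(X/2,X)$ and $\zeta\in(0,y)$ with $X/(y-\zeta)<1+\xi$. Choose $a$ with $r_m<a<1$ and $ae^y<r_1$. Then $r_1<ae^{2y}$. Fix a large integer $n$, and put

$$\omega=e^w-1,\qquad C=\frac1y+\frac{e^\zeta}{1-e^{-\zeta}},$$

$$\theta_B=\frac{\omega}{1-e^{-y/n}},\qquad \theta_T=\omega Cr_1,\qquad f=\frac{\omega Ca}{1-a}.$$

Write $t_\theta=(p_1-\theta)/q_1$. Take $w_0$ so small that $f\le a/r_1$ and, for $\theta\in\{\theta_B,\theta_T\}$,

$$\frac{p_m+\theta}{q_m}\le a,\qquad t_\theta\ge\max\{ae^y,\ r_2,\ r_1e^{-y/n}\}. \tag{C1}$$

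**The machine.** It has a body and a tail, with the following unnormalized populations. The length $L$ is chosen at the end, and $w_0$ does not depend on it.

| Levels | Population $c$ | Ratio $R$ | Transfer $\theta$ |
|---|---|---|---|
| Body, $j=1,\dots,n^2$ | $n^{-2}$ | $e^{jy/n}$ | $\theta_B$ if $n$ divides $j$, otherwise 0 |
| Tail, $l=0,\dots,L$ | $e^{-l(y-\zeta)}/n$ | $e^{-ly}$ | $\theta_T$ |

Tail level $l$ has Gibbs weight $g_l=e^{l\zeta}/n$. The body has total Gibbs weight $g_B\le1/(ny)$. Summing a geometric series gives, for each tail level $l$,

$$g_B+\sum_{l'\le\min\{l+1,L\}}g_{l'}\le Cg_l . \tag{C2}$$

**The final state.** The machine has its initial distribution. Given a machine level with transfer $\theta$, the cold bath has distribution $\sigma^\theta$, obtained from $p$ by moving population $\theta$ from level 1 to level $m$. The battery is always charged, except on tail level $L$. There it fails with conditional probability $f$, independently of the cold bath.

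We must verify (F1).

**Contribution of one level.** Define

$$\phi_\theta(z)=\sum_i\min(\sigma^\theta_i,zq_i),\qquad \psi(z)=z\sum_{i:\,r_i>z}q_i .$$

The function $\phi_\theta$ is concave and nondecreasing, with $\phi_\theta(0)=0$ and $\phi_\theta(z)\le z$. Also $\psi(z)\le\min\{z,1\}$, and $\psi(z)=0$ for $z\ge r_1$.

Give the battery levels the Gibbs weights $e^w$ and $1$, and ignore the failure for now. A machine level then contributes $c\,\Phi_\theta(\mu/R)$ to the final sum minus the initial sum in (F1), where

$$\Phi_\theta(z)=\phi_\theta(z)-\phi_0(e^wz).$$

Concavity gives $\phi_0(e^wz)\le\phi_0(z)+\omega\psi(z)$. The transfer never lowers the $m$-th term of $\phi_0$, and by Eq. (C1) it raises that term by $\theta$ when $z\ge a$. It lowers the first term by at most $\theta$, and only when $z>t_\theta$. Finally, $\phi_\theta(z)=1$ for $z\ge t_\theta$. Hence

$$\Phi_\theta(z)\ge\theta\,\mathbf 1[a\le z\le t_\theta]-\omega\psi(z),\qquad \Phi_\theta(z)\ge0\ \text{ for }z\ge t_\theta. \tag{C3}$$

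After weighting by $c$, we call the two terms in the first inequality the *gain* and the *loss*. A level with Gibbs weight $g$ loses at most $\omega\mu g$.

On tail level $L$, write $\phi=\phi_{\theta_T}$. Including the failure replaces $\phi(z)$ by

$$(1-f)\,\phi\!\left(\frac z{1-f}\right)+f\,\phi\!\left(\frac{e^wz}f\right)\ge\phi(z)+f\big[\phi(z/f)-\phi(z)\big]. \tag{C4}$$

The extra term is never negative. We now consider three ranges of $\mu$.

**Range 1: $\mu\ge ae^y$.** Each tail level has $z\ge a$. It contributes a nonnegative amount by Eq. (C3), since $\theta_T\ge\omega\ge\omega\psi$. The total loss of the body is

$$\frac{\omega}{n^2}\sum_ip_i\sum_{j:\,r_iR_j>\mu}\frac{\mu}{r_iR_j}\le\frac{\omega}{n^2(1-e^{-y/n})}=\frac{\theta_B}{n^2}.$$

If $\mu\le t_{\theta_B}e^{ny}$, some body level with $j$ divisible by $n$ has $a\le\mu/R_j\le t_{\theta_B}$. Its gain $\theta_B/n^2$ covers this loss.

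For larger $\mu$, the top body level contributes a nonnegative amount by Eq. (C3). All other body levels have $\mu/R_j\ge r_1$ by Eq. (C1), and lose nothing.

**Range 2: $ae^{-Ly}\le\mu<ae^y$.** Some tail level $l$ has $z=\mu/R_l\in[a,ae^y)$, and it gains $\theta_Tc_l$. Tail levels $l'\ge l+2$ have $\mu/R_{l'}\ge ae^{2y}>r_1$, and lose nothing. By Eq. (C2), the total loss is at most

$$\omega\mu Cg_l=\omega Czc_l\le\theta_Tc_l .$$

**Range 3: $\mu<ae^{-Ly}$.** Put $z=\mu/R_L<a$. By Eq. (C2), the total loss is at most $\omega Czc_L$. Since $a/f\ge r_1$, we have $\phi(a/f)=1$, and concavity gives $\phi(z/f)\ge z/a$. The extra term in Eq. (C4) therefore contributes at least

$$c_Lfz\,(1/a-1)=\omega Czc_L .$$

So (F1) holds for all $\mu$, and the cycle exists.

**Performance.** The total population is at least 1, so normalizing can only reduce the heat and the failure probability. Therefore

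$$\Lambda\le\frac Xw\sum_{\rm levels}c\,\theta\le X\,\frac\omega w\left[\frac1{n(1-e^{-y/n})}+\frac{Cr_1}{n(1-e^{-(y-\zeta)})}\right].$$

The bracket tends to $1/y$ as $n\to\infty$, and $\omega/w\to1$ as $w\to0$. Choosing first $n$ and then $w_0$ gives $\Lambda\le1+\xi$ for every $L$.

The failure probability is at most $fe^{-L(y-\zeta)}$. We have $f\le C'w$ for a constant $C'\ge1$, so it suffices to take

$$L=\left\lceil\frac{\ln(C'w/\varepsilon)}{y-\zeta}\right\rceil .$$

The dimension $N=n^2+L+1$ then satisfies Eq. (9). ∎

**Theorem 3 (Optimal machine size).** *For every finite cold bath, each cycle satisfies Eq. (8), and no sequence of machines of bounded dimension extracts near perfect work. If $w\to0$ and $\varepsilon/w\to0$, the least dimension that gives work $w$ with failure probability at most $\varepsilon$ is*

$$N=\frac{1+o(1)}{X}\ln\frac w\varepsilon .$$

*If Eq. (3) also holds, a dimension of this form is attained by cycles with $\eta\to\eta_C$.*

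*Proof.* Lemma 6 gives Eq. (8) and the lower bound on $N$. Lemma 7, with $\xi$ tending to zero slowly enough, gives the matching upper bound together with $\Lambda\le1+o(1)$.

Now suppose the work is near perfect. Because $D_1$ is superadditive and the machine is restored, the $\alpha=1$ inequality in the proof of Lemma 3 also holds for correlated machines. As shown there, it implies that $w$ is bounded, $\varepsilon=o(w)$, and $\Lambda\ge1-o(1)$. The first two facts and Eq. (8) force $N\to\infty$. The third shows that the cycles above have $\eta\to\eta_C$. ∎

## D Extensions to the setup

Suppose that a failure may leave the battery in any level other than the target. Assume the battery has a bounded number of levels and a bounded spectrum. Let $Z$ be the total Gibbs weight of the failure levels relative to the initial level, so that $Z$ is bounded.

In the proof of Lemma 3, the failure term is now at most $\varepsilon^\alpha Z^{1-\alpha}$ for $\alpha<1$, by Hölder's inequality. It is still dropped for $\alpha>1$, and the inequality at $\alpha=1$ changes by $\varepsilon\ln Z$. The heat drawn from the hot bath changes by $O(\varepsilon)=o(w)$. The conclusions of Lemma 3 are therefore unchanged, and so are Theorems 1 and 2. Lemma 6 uses only the total probability of failure, so Theorem 3 holds as well.
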